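\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Scattering for the mass-critical 4NLS]{Scattering for the mass-critical fourth-order Schr\"odinger equation below the ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55; Secondary 35B40}
\keywords{Fourth-order Schr\"odinger equation, scattering, ground state, momentum}

\begin{abstract}\noindent
We prove that the focusing mass-critical fourth-order Schr\"odinger equation in dimensions $5\le d\le 16$ is globally well-posed and scatters in $L^2(\R^d)$ for all data, radial or not, with mass below that of the ground state. This threshold is sharp. For $d\ge17$ we reach the fraction $\frac12d^{-1/3}$ of the ground state mass.
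\end{abstract}

\maketitle

\section{Introduction}

This note concerns the focusing mass-critical fourth-order nonlinear Schr\"odinger equation in dimensions $d\ge5$:
\begin{align}\label{eq:4NLS}
\begin{split}
i\partial_tu&=\Delta^2u-|u|^{8/d}u,\qquad t\in\R,\ x\in\R^d,\\
u(0,x)&=u_0(x).
\end{split}
\end{align}
Fourth-order dispersion appears in models of intense laser beams, see \cite{KS,FIP}. The scaling $u\mapsto\mu^{d/2}u(\mu^4t,\mu x)$ preserves both the equation and the $L^2$-norm. Put
\[p=2+\frac8d,\qquad N(f)=\frac{d}{d+4}\norm{f}_p^p .\]
An $H^2$-solution of \eqref{eq:4NLS} conserves its mass, momentum and energy:
\begin{align*}
M(u)&:=\norm{u}_2^2=M(u_0),\\
P(u)&:=\im\int_{\R^d}\bar u\nabla u\,dx=P(u_0),\\
E(u)&:=\tfrac12\norm{\Delta u}_2^2-\tfrac12N(u)=E(u_0).
\end{align*}
Let $Q$ be a ground state of $\Delta^2Q+Q=|Q|^{8/d}Q$, that is, a solution which optimizes the sharp Gagliardo--Nirenberg inequality (see \cite{FIP,BL})
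\begin{align}\label{eq:GN}
N(f)\le\Big(\frac{M(f)}{M(Q)}\Big)^{4/d}\norm{\Delta f}_2^2 .
\end{align}

The local theory for \eqref{eq:4NLS} rests on the dispersive estimates of \cite{BKS}, see \cite{Pau,PS}. By \eqref{eq:GN} and the energy, $H^2$-solutions are global \cite{FIP} when
\begin{align}\label{eq:mass}
M(u_0)<M(Q).
\end{align}
The standing wave $e^{it}Q$ does not scatter, and for blowup above this mass we refer to \cite{BL}. Pausader and Shao \cite{PS} proved global well-posedness and scattering in $L^2$ for the defocusing equation, and for radial solutions of \eqref{eq:4NLS} under \eqref{eq:mass}. For general data they needed the mass to be below a fraction of $M(Q)$ which is exponentially small in $d$. Recently, Komada \cite{Kom} obtained an analogous non-optimal result for mass-supercritical powers, and Inui, Komada and Nishimura \cite{IKN} reached the ground state without symmetry for $\dot H^{1/2}$-critical and supercritical powers. Neither work covers \eqref{eq:4NLS}.

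One expects scattering for all data satisfying \eqref{eq:mass}, as Dodson \cite{Dod} proved for the second-order equation. To our knowledge this has remained open in every dimension $d\ge5$. The obstacle is that \eqref{eq:4NLS} has no Galilean invariance, so the momentum of a minimal non-scattering solution cannot be set to zero. Let
\[
M_d:=\begin{cases}M(Q),&5\le d\le16,\\[2pt] \frac12d^{-1/3}M(Q),&d\ge17.\end{cases}
\]
Our result is the following.

\begin{thm}\label{thm:main}
Let $d\ge5$ and $u_0\in L^2(\R^d)$ with $M(u_0)<M_d$. Then \eqref{eq:4NLS} has a unique global solution $u\in C(\R;L^2)\cap L^{2(d+4)/d}(\R\times\R^d)$, and there are $u_\pm\in L^2$ such that
\[\lim_{t\to\pm\infty}\norm{u(t)-e^{-it\Delta^2}u_\pm}_2=0.\]
\end{thm}

This settles the problem for $5\le d\le16$. For $d\ge17$ it replaces the exponentially small fraction of \cite{PS} by a power of $d$, but we do not reach $M(Q)$ there.

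Let us describe the proof. By \cite{PS} it is enough to exclude soliton-like solutions. Formally, the virial identity about the center of mass reads
\[
\frac{d}{dt}\int x\cdot\Big(\im\bar u\nabla u-\frac{P(u)}{M(u)}|u|^2\Big)dx=4\big(\cC(u)-N(u)\big),
\]
where
\begin{align}\label{eq:C}
\cC(f):=\int_{\R^d}|\xi|^2\xi\cdot\Big(\xi-\frac{P(f)}{M(f)}\Big)|\hat f(\xi)|^2\,d\xi .
\end{align}
The direct estimate $(|\xi|^2\xi-|\beta|^2\beta)\cdot(\xi-\beta)\ge\frac14|\xi-\beta|^4$ loses a factor $4$, which is then raised to a power proportional to $d$. We show that for $5\le d\le16$ nothing has to be lost: \eqref{eq:GN} holds, with the same constant, when $\norm{\Delta f}_2^2$ is replaced by $\cC(f)$.

The idea comes from the work of Guo and Wu \cite{GW} on the derivative Schr\"odinger equation, which builds on \cite{Wu} (see also \cite{Ban}). They apply a sharp Gagliardo--Nirenberg inequality to $e^{i\alpha x}v$, although this modulation is not a symmetry, and so turn the conserved momentum into a larger mass threshold. Here we modulate by \emph{half} of the mean frequency $P/M$ and add a free multiple of the momentum. The symbol of $\cC$ then becomes $|\xi|^4$ plus a constant plus an odd function, and we control the odd part with two classical devices. The first is averaging over the phase, as in \cite{MZ}. The second is Beckner's inequality \cite{Bec}, which was used to estimate Gagliardo--Nirenberg constants in \cite{Nas}. For $d\ge17$ we instead give the direction of the momentum a smaller weight in the virial identity. Singling out that direction goes back to Pausader \cite{Pau2}.

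\section{Gagliardo--Nirenberg estimate with momentum}

Throughout, $f\in H^2(\R^d)$ and the Fourier transform is unitary. We write
\[
q=\frac4d,\qquad r=1+\frac d4,\qquad A(\xi)=1+|\xi|^4,\qquad \av{H}_f=\int_{\R^d}H|\hat f|^2\,d\xi ,
\]
so that $p=2+2q$ and $\frac1r=\frac q{1+q}=1-\frac2p$. For $K,M>0$, the function $\omega^{-1/r}(K+\omega M)$ of $\omega>0$ is minimal at $\omega=qK/M$, and its minimum is a constant multiple of $(M^qK)^{1/(1+q)}$. Hence there is $C_0=C_0(d)$ such that, for $f\ne0$ and $K>0$,
\begin{align}\label{eq:equiv}
N(f)\le\Big(\frac{M(f)}{M(Q)}\Big)^{q}K\iff \norm{f}_p^2\le C_0\,\omega^{-1/r}\big(K+\omega M(f)\big),\quad \omega=\frac{qK}{M(f)},
\end{align}
and in that case the last inequality holds for all $\omega>0$. Thus \eqref{eq:GN} gives
\begin{align}\label{eq:GNadd}
\norm{f}_p^2\le C_0\,\omega^{-1/r}\av{|\xi|^4+\omega}_f,\qquad\omega>0 .
\end{align}

We first show that an odd perturbation of $A$ has only a quadratic cost. Define
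\[
G(\rho)=\frac1{2\pi}\int_0^{2\pi}(1+\rho\cos\phi)^{1+q}\,d\phi,\qquad \kappa=\frac{4}{1+q}\Big(1-\frac1{G(1)}\Big).
\]

\begin{lem}\label{lem:odd}
If $h$ is a real odd function with $|h|\lesssim A$, then
\[\norm{f}_p^2\le C_0\Big\langle A+h+\frac{h^2}{\kappa A}\Big\rangle_f .\]
\end{lem}

\begin{proof}
Let $f\neq0$, $Z=\int A(\xi)\hat f(\xi)\hat f(-\xi)\,d\xi$ and $\rho=|Z|/\av{A}_f\in[0,1]$. By \eqref{eq:GNadd} with $\omega=1$,
\[\norm{\re(e^{i\phi}f)}_p^2\le\tfrac12C_0\big(\av{A}_f+\re(e^{2i\phi}Z)\big).\]
Raise this to the power $1+q$ and average in $\phi$. The mean of $|\re(e^{i\phi}\zeta)|^p$ is $2^{-1-q}G(1)|\zeta|^p$, so
\[G(1)\norm{f}_p^p\le (C_0\av{A}_f)^{1+q}G(\rho).\]
Since $0<q<1$, all the binomial coefficients $\binom{1+q}{2j}$ are positive. So $G$ is a power series in $\rho^2$ with positive coefficients, and $G(\rho)\le1+(G(1)-1)\rho^2$. It follows that
\begin{align}\label{eq:rho}
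\norm{f}_p^2\le C_0\av{A}_f\Big(1-\big(1-\tfrac1{G(1)}\big)(1-\rho^2)\Big)^{\frac1{1+q}}\le C_0\av{A}_f\Big(1-\frac\kappa4(1-\rho^2)\Big).
\end{align}

Next write $|\hat f|^2=(1+s)\nu$, where $\nu$ is the even part of $|\hat f|^2$, and $s$ is odd with $|s|\le1$. Then $\int A\nu=\av{A}_f$ and $|\hat f(\xi)\hat f(-\xi)|=\nu\sqrt{1-s^2}$. By the Cauchy--Schwarz inequality, $|Z|^2\le\av{A}_f\int A\nu(1-s^2)$, that is, $\int A\nu s^2\le(1-\rho^2)\av{A}_f$. Therefore
\[
|\av{h}_f|=\Big|\int hs\nu\Big|\le\frac\kappa4\int A\nu s^2+\frac1\kappa\int\frac{h^2}{A}\nu\le\frac\kappa4(1-\rho^2)\av{A}_f+\frac1\kappa\Big\langle\frac{h^2}A\Big\rangle_f .
\]
Inserting this in \eqref{eq:rho} finishes the proof.
\end{proof}

The next estimate is not sharp, but it holds for any positive symbol. Let $v_d$ be the volume of the unit ball of $\R^d$, and set
\[
J(H)=\frac1{v_d}\int_{\R^d}H^{-r}\,d\xi,\qquad
R_d=\frac{r}{\Gamma(\frac d2+1)}\Big(\frac{(d+2)(d+4)}4\Big)^{\frac d4}\Big(\frac{d+4}{d+8}\Big)^{\frac{d(d+8)}8}.
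\]
Polar coordinates give $J(A)=1$.

\begin{lem}\label{lem:HY}
For every measurable $H>0$ we have $\norm{f}_p^2\le C_0\big(R_dJ(H)\big)^{1/r}\av{H}_f$.
\end{lem}

\begin{proof}
By Beckner's theorem \cite{Bec}, the best constant $c$ in $\norm{f}_p\le c\norm{\hat f}_{p'}$ is attained by Gaussians. Since $\frac2{p'}=1+\frac1r$, H\"older's inequality gives
\[\norm{f}_p^2\le c^2\big(v_dJ(H)\big)^{1/r}\av{H}_f .\]
To bound $c$, take $\hat g=e^{-|\xi|^2/2}$ and $\omega=d+2$. Then
\[
\av{|\xi|^4+\omega}_g=\pi^{\frac d2}\frac{(d+2)(d+4)}4=\pi^{\frac d2}r\omega,\qquad \norm{\hat g}_{p'}^{2r}=\Big(\pi\frac{d+8}{d+4}\Big)^{\frac{d(r+1)}2}.
\]
By \eqref{eq:GNadd}, $c^{2r}\norm{\hat g}_{p'}^{2r}=\norm{g}_p^{2r}\le C_0^r\omega^{-1}(\pi^{d/2}r\omega)^r$. As $v_d=\pi^{d/2}/\Gamma(\frac d2+1)$, this says that $c^{2r}v_d\le C_0^rR_d$.
\end{proof}

Assume now that $5\le d\le16$. The symbols produced by the modulation are
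\[
H_{b,w}(\xi)=A(\xi)+\xi_1(2b|\xi|^2-w),\qquad b\ge0,\ w\in\R .
\]
Let $\omega(b,w)=H_{b,w}(be_1)=1-bw+3b^4$. We call $(b,w)$ \emph{admissible} if $\omega(b,w)>0$ and
\begin{align}\label{eq:adm}
\norm{f}_p^2\le C_0\,\omega(b,w)^{-1/r}\av{H_{b,w}}_f\qquad\text{for all }f\in H^2 .
\end{align}
We need an admissible pair for each value of $b^4/\omega(b,w)$. The construction involves a few explicit constants. With $\gamma(s)=\sqrt\pi\,\Gamma(s+\frac12)/\Gamma(s)$, let
\begin{gather*}
L_d=\frac{\gamma(\frac{d-1}2)}{\gamma(\frac{d-2}4)},\qquad
S(b,w)=\frac{\gamma(r)}4b^2-\frac12bw+\frac{3\gamma(r)}{16(2r-1)}w^2,\\
(b_0,w_0)=(0.22,\,1.3),\qquad (b_1,w_1)=(7^{-1/4},\,10\cdot7^{-3/4}),\qquad S_j=S(b_j,w_j).
\end{gather*}
Evaluating these formulas gives the following upper bounds.
\[
\begin{array}{c|cccc||c|cccc}
d&R_d&L_d&S_0&S_1&d&R_d&L_d&S_0&S_1\\ \hline
5&1.071&1.798&0.116&0.252&11&1.188&1.537&0.060&0.117\\
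6&1.089&1.698&0.101&0.213&12&1.208&1.524&0.055&0.108\\
7&1.108&1.639&0.089&0.184&13&1.228&1.514&0.050&0.101\\
8&1.128&1.600&0.080&0.161&14&1.248&1.506&0.047&0.095\\
9&1.148&1.573&0.072&0.143&15&1.268&1.498&0.043&0.090\\
10&1.168&1.553&0.065&0.129&16&1.288&1.492&0.040&0.086
\end{array}
\]
We use only three consequences of the table:
\begin{align}\label{eq:table}
R_dL_d\le1.93,\qquad R_d\Big(1+\frac{S_0}{0.615}\Big)\le1.38,\qquad \frac{S_1}{0.615}\le0.41 .
\end{align}
Below, $\theta=\xi/|\xi|$.

\begin{lem}\label{lem:small}
Let $5\le d\le16$. If $b\geq 0$ and $b^2\le0.055$, then $(b,2b)$ is admissible.
\end{lem}

\begin{proof}
Put $\sigma=\frac1{1+q}$. We first check that
\begin{align}\label{eq:kappa}
\kappa\sigma\ge0.206 .
\end{align}
As a function of $q$, $\log G(1)$ is convex and vanishes at $q=0$. At $q=\frac14$ we have $G(1)=2^{5/4}/\gamma(\frac74)>1.08849$. Hence $G(1)\ge e^{0.339q}$ for $q\ge\frac14$. The function $4(1-e^{-0.339q})-0.206(1+q)^2$ is concave, and it is positive at $q=\frac14$ and at $q=\frac45$. This proves \eqref{eq:kappa}.

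Write $H_{b,2b}=A+h$ with $h=2b\xi_1(|\xi|^2-1)$. Since $A=(|\xi|^2-1)^2+2|\xi|^2$, we have $A^2\ge8|\xi|^2(|\xi|^2-1)^2$, and so $h^2\le\frac12b^2\theta_1^2A^2$. Let $t=2.9b^2\le0.1595$. By \eqref{eq:kappa}, $2\kappa\sigma\cdot2.9(1-t)\ge1$, whence
\[\frac{h^2}{(1-t)\kappa A}\le t\sigma\theta_1^2A .\]
Lemma \ref{lem:odd}, applied with $h/(1-t)$, now gives
\begin{align}\label{eq:s1}
(1-t)\norm{f}_p^2\le C_0\av{(1-t)A+h+t\sigma\theta_1^2A}_f .
\end{align}

Next let $H=(1-\sigma\theta_1^2)A$. We have $1-\sigma\theta_1^2\ge(1-\theta_1^2)^\sigma$ and $\sigma r=\frac d4$. So $J(H)$ is at most the mean of $(1-\theta_1^2)^{-d/4}$ over the unit sphere, which is a quotient of two Beta functions and equals $L_d$. By Lemma \ref{lem:HY} and \eqref{eq:table},
\begin{align}\label{eq:s2}
t\,(1.93)^{-1/r}\norm{f}_p^2\le C_0\av{tA-t\sigma\theta_1^2A}_f .
\end{align}
Add \eqref{eq:s1} and \eqref{eq:s2}, and use $1-t+tX\ge X^t$ for $X>0$. Since $2.9\log1.93<1.91$, we obtain
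\[e^{-1.91b^2/r}\norm{f}_p^2\le C_0\av{H_{b,2b}}_f .\]
Finally, for $b^2\le0.055$,
\[0<\omega(b,2b)=1-2b^2+3b^4\le1-1.91b^2+1.75b^4\le e^{-1.91b^2},\]
and \eqref{eq:adm} follows.
\end{proof}

\begin{lem}\label{lem:large}
Let $5\le d\le16$. For $0\le t<1$, the pair $(b_t,w_t)=(1-t)(b_0,w_0)+t(b_1,w_1)$ is admissible.
\end{lem}

\begin{proof}
Write $H_{b,w}=A\cdot(1+\theta_1\rho(|\xi|))$, where
\[\rho(k)=\frac{k(2bk^2-w)}{1+k^4},\qquad\text{and let}\quad\varrho(b,w)=\sup_{k\in\R}|\rho(k)| .\]
If $\varrho<1$, then $H_{b,w}>0$, and in particular $\omega(b,w)>0$. In that case the spherical mean of $(1+\theta_1\rho)^{-r}$ is $\sum_{j\ge0}c_j\rho^{2j}$, where
\[c_0=1,\qquad\frac{c_{j+1}}{c_j}=\frac{(r+2j)(r+2j+1)}{(2j+2)(d+2j)} .\]
These ratios are at most $1$, because $r(r+1)\le2d$ and $2r+1\le d+2$. So the mean is at most $1+c_1\rho^2/(1-\varrho^2)$. From
\[
\frac{c_1}{v_d}\int_{\R^d}|\xi|^{2j}A^{-r-2}\,d\xi=\frac{\Gamma(r-1+\frac j2)\,\Gamma(3-\frac j2)}{8\,\Gamma(r)},\qquad j=1,2,3,
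\]
we find $\frac{c_1}{v_d}\int\rho^2A^{-r}d\xi=S(b,w)$. Thus
\begin{align}\label{eq:J}
J(H_{b,w})\le1+\frac{S(b,w)}{1-\varrho(b,w)^2}.
\end{align}

We bound $\varrho$ at the two endpoints. On $k\ge0$, the convex function $0.62(1+k^4)+0.44k^3$ lies above its tangent at $k=0.663$, which has slope greater than $1.3$ and positive intercept. Also $0.44k^3\le0.62(1+k^4)$. Hence $\varrho(b_0,w_0)\le0.62$. At the other end, for all real $k$,
\[1+k^4+k(2b_1k^2-w_1)=(k-b_1)^2(k^2+4b_1k+7b_1^2)\ge0 ,\]
so $\varrho(b_1,w_1)\le1$ and $\omega(b_1,w_1)=0$.

Both $\varrho^2$ and $S$ are convex in $(b,w)$. Therefore $1-\varrho(b_t,w_t)^2\ge0.615(1-t)$ and $S(b_t,w_t)\le(1-t)S_0+tS_1$. With $J_0=1+S_0/0.615\ge1$, the bounds \eqref{eq:J} and \eqref{eq:table} give
\[(1-t)J(H_{b_t,w_t})\le(1-t)J_0+0.41t\le J_0(1-0.59t).\]
On the other hand, $\omega(b_0,w_0)\le0.722$ and $(b_1-b_0)(w_1-w_0)\le0.405$. By the convexity of $b^4$,
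\[\omega(b_t,w_t)\le0.722(1-t)+0.405\,t(1-t)\le0.722(1-t)(1+0.59t).\]
Multiplying the last two bounds and using \eqref{eq:table} again, we get
\[\omega(b_t,w_t)R_dJ(H_{b_t,w_t})\le0.722\cdot1.38<1 .\]
Now \eqref{eq:adm} follows from Lemma \ref{lem:HY}.
\end{proof}

We can now prove the main inequality.

\begin{lem}\label{lem:key}
Let $5\le d\le16$. If $f\in H^2(\R^d)$ and $f\ne0$, then
\begin{align}\label{eq:key}
N(f)\le\Big(\frac{M(f)}{M(Q)}\Big)^{4/d}\cC(f).
\end{align}
\end{lem}

\begin{proof}
By homogeneity and a rotation, we may take $M(f)=1$ and $P(f)=2be_1$ with $b\ge0$. With $\beta=2be_1$ we have $\av{\xi-\beta}_f=0$, so
\[\cC(f)=\av{(|\xi|^2\xi-|\beta|^2\beta)\cdot(\xi-\beta)}_f>0 .\]
The dilation $f\mapsto\mu^{d/2}f(\mu x)$ multiplies each of $N(f)$, $\cC(f)$ and $b^4$ by $\mu^4$.

On the pairs of Lemma \ref{lem:small}, the ratio $b^4/\omega(b,w)$ takes every value in $[0,0.0033]$. On the pairs of Lemma \ref{lem:large} it is continuous, starts below $0.0033$ and tends to $\infty$. Hence there is an admissible pair whose ratio equals the dilation-invariant number $b^4/(q\,\cC(f))$. After a dilation we may assume that this pair is $(b,w)$, with the same $b$ as above, and that
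\[\omega:=\omega(b,w)=q\,\cC(f).\]

Let $g=e^{-ibx_1}f$. Then $\norm{g}_p=\norm{f}_p$, $M(g)=1$ and $\av{\xi_1}_g=b$. For $\xi=\eta+be_1$,
\[|\xi|^2\xi\cdot(\xi-2be_1)=(|\eta|^2+2b\eta_1+b^2)(|\eta|^2-b^2)=|\eta|^4+2b\eta_1|\eta|^2-2b^3\eta_1-b^4 .\]
Thus $\cC(f)=\av{|\xi|^4+2b\xi_1|\xi|^2}_g-3b^4$, and
\[\av{H_{b,w}}_g=\cC(f)+3b^4+1-bw=\cC(f)+\omega .\]
Applying \eqref{eq:adm} to $g$, we get $\norm{f}_p^2\le C_0\omega^{-1/r}(\cC(f)+\omega)$. By \eqref{eq:equiv} with $K=\cC(f)$, this is \eqref{eq:key}.
\end{proof}

In higher dimensions we use an anisotropic substitute. Write $\xi=(\xi_1,\xi')$.

\begin{lem}\label{lem:high}
Let $d\ge17$, $\lambda=d^{-1/3}$ and $\bar\lambda=(d-1+\lambda)/d$. For all $\beta\in\R$ and $f\in H^2(\R^d)$,
\[
\bar\lambda N(f)\le\Big(\frac{M(f)}{M_d}\Big)^{4/d}\big\langle|\xi|^2|\xi'|^2+\lambda(|\xi|^2\xi_1-\beta^3)(\xi_1-\beta)\big\rangle_f .
\]
\end{lem}

\begin{proof}
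Let $s=|\xi'|^2$ and $y=\xi_1-\beta$. The symbol on the right equals
\[s^2+s(\xi_1^2+\lambda\xi_1y)+\lambda y^2(\xi_1^2+\xi_1\beta+\beta^2)\ge s^2-\tfrac14\lambda^2sy^2+\tfrac14\lambda y^4 .\]
Take $a=(1-\frac1d)^{1/2}$ and $a'=\frac13\lambda^2$. The last expression exceeds $(as+a'y^2)^2$ by at least
\[\lambda\Big((\lambda s)^2-\tfrac{11}{12}\lambda sy^2+\big(\tfrac14-\tfrac1{9d}\big)y^4\Big)\ge0 .\]
Apply \eqref{eq:GN} to $e^{-i\beta x_1}f$ after a diagonal linear change of variables. This gives
\[N(f)\le\Big(\frac{M(f)}{M(Q)}\Big)^{4/d}(a^{d-1}a')^{-2/d}\av{(as+a'y^2)^2}_f .\]
It remains to note that
\[\bar\lambda^{-d}(a^{d-1}a')^2\ge e^{1-\lambda}\cdot e^{-1}\cdot\frac{\lambda^4}9\ge\Big(\frac\lambda2\Big)^4=\Big(\frac{M_d}{M(Q)}\Big)^4 .\qedhere\]
\end{proof}

\section{Proof of the main theorem}

We start from the reduction of Pausader and Shao \cite{PS}, whose equation is the complex conjugate of \eqref{eq:4NLS}. They show that the failure of scattering produces a solution of minimal mass which is self-similar, a high-to-low cascade, or soliton-like. They prove that such a solution has finite energy, and below $M(Q)$ they exclude the first two cases by the conservation of energy. Their stronger restriction on the mass is needed only for the third case. We record this as follows.

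\begin{lem}[\cite{PS}]\label{lem:PS}
Let $d\ge5$, and suppose that the conclusion of Theorem \ref{thm:main} fails for some $u_0\in L^2$ with $M(u_0)<M(Q)$. Then there are a solution $u\in C(\R;H^2)\cap L^\infty(\R;H^2)$ of \eqref{eq:4NLS} with $0<M(u)\le M(u_0)$ and a function $x:\R\to\R^d$ such that
\begin{align}\label{eq:compact}
\{u(t,\cdot+x(t)):t\in\R\}\ \text{ is precompact in }L^2(\R^d).
\end{align}
\end{lem}

Theorem \ref{thm:main} is therefore a consequence of the next lemma.

\begin{lem}\label{lem:rigid}
Let $d\ge5$ and let $u\in C(\R;H^2)\cap L^\infty(\R;H^2)$ be a solution of \eqref{eq:4NLS} satisfying \eqref{eq:compact}. If $M(u)<M_d$, then $u=0$.
\end{lem}

\begin{proof}
Suppose that $M:=M(u)>0$. Constants below may depend on $u$, but not on $t$ or on the parameters $\delta,\ell$. Since $2<p<\frac{2d}{d-4}$, \eqref{eq:compact} and the $H^2$ bound show that for every $\delta\in(0,1)$ there is $\ell\ge1$ with
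\begin{align}\label{eq:tail}
\sup_t\big(\norm{u(t)}_{L^2(|x-x(t)|\ge\ell)}+\norm{u(t)}_{L^p(|x-x(t)|\ge\ell)}\big)\le\delta .
\end{align}
A ball of fixed radius thus carries most of the mass, and H\"older's inequality gives $\inf_tN(u(t))>0$.

We may assume that $x(t)$ is Lipschitz. Indeed, the equation gives $\partial_tu\in L^\infty(\R;H^{-2})$, so $\norm{u(t)-u(s)}_2^2\lesssim|t-s|$. Let $\ell_0$ correspond to $\delta=\frac14\min(1,\sqrt M)$ in \eqref{eq:tail}. If $|x(t)-x(s)|>2\ell_0$, then $\norm{u(t)-u(s)}_2\ge\frac12\sqrt M$. So there is $\tau>0$ such that $|x(t)-x(s)|\le2\ell_0$ whenever $|t-s|\le\tau$. Replacing $x(t)$ by its piecewise linear interpolation on $\tau\mathbb Z$ changes it by a bounded amount, and so preserves \eqref{eq:compact}.

After a rotation, $P(u)=\beta Me_1$. Let $\beta_1=\beta$ and $\beta_j=0$ for $j\ge2$. By the conservation of mass and momentum, the densities $n_j=\im(\bar u\partial_ju)-\beta_j|u|^2$ satisfy
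\begin{align}\label{eq:zero}
\int_{\R^d}n_j(t,x)\,dx=0\qquad\text{for all }t .
\end{align}
Let $\lambda_1=1$ if $d\le16$ and $\lambda_1=d^{-1/3}$ if $d\ge17$. Let $\lambda_j=1$ for $j\ge2$, and $\bar\lambda=\frac1d\sum_j\lambda_j$.

Fix a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For small $\delta$, and $\ell$ as in \eqref{eq:tail}, put
\[\chi(x)=\chi_0\big(\delta\log(|x|/\ell)\big),\qquad\psi_j(x)=x_j\chi(x)^2 .\]
These functions are smooth and compactly supported, and $\chi=1$ for $|x|\le\ell$. Since $|\nabla^k\chi|\lesssim_k\delta|x|^{-k}$ for $k\ge1$, we have for every $k\geq0$
\begin{align}\label{eq:cut}
\norm{\nabla\chi}_{W^{k,\infty}}+\norm{\partial_l\psi_j-\delta_{jl}\chi^2}_{W^{k,\infty}}\lesssim_k\delta ,
\end{align}
where $\delta_{jl}$ is the Kronecker symbol. From now on $\chi$ and $\psi_j$ are evaluated at $x-x(t)$. Let $v=\chi u$. Then $\norm{v}_{H^2}\lesssim1$, $M(v)\le M$, and \eqref{eq:tail} gives
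\begin{align}\label{eq:v}
M(v)=M+O(\delta),\qquad P(v)=P(u)+O(\delta),\qquad N(v)=N(u)+O(\delta).
\end{align}

With $D=-i\nabla$, define
\[
B=\frac12\sum_j\lambda_j\big(\psi_j(D_j-\beta_j)+(D_j-\beta_j)\psi_j\big),\qquad V(t)=(Bu,u)_{L^2}=\sum_j\lambda_j\int\psi_jn_j\,dx .
\]
For fixed $\delta$ and $\ell$, the function $V$ is bounded on $\R$. For almost every $t$, the equation gives
\begin{align*}
V'(t)&=(i[\Delta^2,B]u,u)-\frac4{d+4}\sum_j\lambda_j\int\partial_j\psi_j\,|u|^p\,dx-\sum_{j,l}\lambda_j\dot x_l(t)\int\partial_l\psi_j\,n_j\,dx\\
&=:I+II+III .
\end{align*}
As usual, this identity is justified in integrated form by mollifying $u$ in $x$. The commutator maps $H^2$ to $H^{-2}$, and the Strichartz estimates for $H^2$-solutions \cite{Pau} give $|u|^{8/d}u\in L^1_{\rm loc}(\R;L^2)$, so all terms pass to the limit.

The functions $\partial_l\psi_j-\delta_{jl}$ are bounded and vanish for $|x-x(t)|\le\ell$. By \eqref{eq:zero}, we may replace $\partial_l\psi_j$ by $\partial_l\psi_j-\delta_{jl}$ in $III$. Hence \eqref{eq:tail} and \eqref{eq:v} give
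\[III=O(\delta),\qquad II=-4\bar\lambda N(v)+O(\delta).\]
For $I$, the operator $i[\Delta^2,B]$ equals $4\sum_{j,l}\lambda_j(\partial_l\psi_j)|D|^2D_l(D_j-\beta_j)$ plus terms of order at most three, whose coefficients are derivatives of the $\psi_j$ of order at least two. By \eqref{eq:cut}, it differs from $4\chi\,m(D)\chi$ by an operator of norm $O(\delta)$ from $H^2$ to $H^{-2}$, where
\[m(\xi)=|\xi|^2|\xi'|^2+\lambda_1|\xi|^2\xi_1(\xi_1-\beta).\]
Altogether,
\begin{align}\label{eq:virial}
V'(t)=4\big(\av{m}_v-\bar\lambda N(v)\big)+O(\delta).
\end{align}

By \eqref{eq:v}, $P(v)/M(v)=\beta e_1+O(\delta)$. If $d\le16$, it follows that $\av{m}_v=\cC(v)+O(\delta)$, and we apply Lemma \ref{lem:key}. If $d\ge17$, it follows that $\av{\xi_1-\beta}_v=O(\delta)$, and we apply Lemma \ref{lem:high}. In both cases
\[\av{m}_v\ge\Big(\frac{M_d}{M}\Big)^{4/d}\bar\lambda N(v)-C\delta .\]
Inserting this in \eqref{eq:virial}, we obtain
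\[V'(t)\ge4\bar\lambda\Big[\Big(\frac{M_d}M\Big)^{4/d}-1\Big]\inf_sN(u(s))-C\delta .\]
Since $M<M_d$, the right-hand side is a positive constant once $\delta$ is small enough. This contradicts the boundedness of $V$, and completes the proof of the lemma and of Theorem \ref{thm:main}.
\end{proof}

\end{document}
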